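\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{caution}[theorem]{Caution}

\numberwithin{equation}{section}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SCG}{\mathrm{SCG}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
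\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Cohomology without addition or products]{Cohomology theory in higher categories\\ without addition or products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka and Dupont obtained a long cohomology sequence from an extension of complexes in certain 2-categories which have finite products and coproducts. We determine exactly where such a sequence exists, in every dimension. In a pointed $\infty$-category with kernels and cokernels, cohomology is self-dual and extensions give long exact sequences if and only if two stability conditions hold. We also derive these conditions from normality axioms alone. In particular, Nakaoka's theorem needs neither the enrichment in symmetric categorical groups nor products and coproducts, provided that faithfulness is tested at zero morphisms. Finally, we find exactly when the long sequence is a complex. In a relatively exact 2-category this happens only if all of its terms vanish.
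\end{abstract}

\maketitle

\section{Introduction}

In 2005, A. del R\'{\i}o, J. Mart\'{\i}nez-Moreno and E. M. Vitale \cite{RMV} associated a long 2-exact sequence to an extension of complexes in the 2-category $\SCG$ of symmetric categorical groups. H. Nakaoka \cite[Theorem 6.13]{N1} extended this to \emph{relatively exact 2-categories}. These are enriched in $\SCG$, have products and coproducts, and satisfy a normality axiom: a faithful 1-cell is the kernel of its cokernel, and dually. Independently, M. Dupont \cite{D} obtained the sequence in \emph{abelian $\mathrm{Gpd}$-categories}, which form a wider class \cite{N2}. He assumes finite products and coproducts, a normality axiom, and a regularity axiom on pullbacks and pushouts. Additive analogues of relatively exact 2-categories in higher dimensions were introduced by G. Stefanich \cite{S} and N. Mochizuki \cite{M}.

For ordinary categories, addition and products are known to be irrelevant. The long sequence exists in Puppe-exact categories, and more generally in the modular homological categories of M. Grandis \cite{G}; see also \cite{PV}. Recently E. Caviglia, L. Mesiti and T. Van der Linden \cite{CMV} proved a non-additive snake lemma in 2-categories. They require that there be exactly one 2-cell between parallel zero 1-cells. Thus all loop objects vanish in their setting, which excludes $\SCG$.

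In this paper we assume only a zero object, kernels and cokernels, and we allow cells of all dimensions. Our main theorem (Theorem \ref{Main}) says that the two definitions of cohomology agree, and every extension of complexes has a long exact sequence, \emph{if and only if} the following conditions and their duals hold.

(C1) The pullback of a cokernel along a kernel is the cokernel of its kernel.

(C2) Morphisms with zero cokernel are stable under pullback along kernels.

\noindent These are modelled on Dupont's regularity axiom. In \cite{N1}, properties of this kind are obtained by writing a pullback as the kernel of a difference of two 1-cells defined on a product. We show that they follow from normality alone (Theorem \ref{PuppeThm}). The hypotheses compare as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
& dimension & (co)products & other hypotheses\\\hline
\cite{N1} & $2$ & assumed & enrichment, normality\\\hline
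\cite{D} & $2$ & assumed & normality, regularity\\\hline
Corollary \ref{MainCor} & any finite & not assumed & normality\\\hline
Theorem \ref{Main} & any, or $\infty$ & not assumed & (C1), (C2) (also necessary)\\\hline
\end{tabular}
\end{center}

In section \ref{Prelim}, we collect formal properties of kernels. In section \ref{Defs}, we give the axioms, compare them with the earlier ones, and construct examples in every dimension $N\geq2$ which have no products and admit no addition. In section \ref{Fact}, we obtain the two factorizations of a morphism, and use them to deduce (C1) and (C2) from normality. In section \ref{Cohom}, complexes and their cohomology are defined. In section \ref{Long}, we prove the main theorem. The reduction to a snake lemma follows the plan of \cite{N1}.

Nakaoka cautions that his long sequence need not be a complex. We show in Corollary \ref{ComplexCor} that in his setting it is a complex only when it is zero. We end with examples showing that (C1) and (C2) are independent, and that without an enrichment the normality axiom has to be read in its pointed form.

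\section{Preliminaries}\label{Prelim}

\paragraph{Definitions in a pointed $\infty$-category}\quad\\

\begin{notation}\label{Standing}
The letter $\bS$ always stands for an $\infty$-category \cite{L} with a zero object, in which each $f:X\to Y$ has a kernel (fibre) $k(f):\Ker f\to X$ and a cokernel (cofibre) $c(f):Y\to\Cok f$. No other limits or colimits are assumed. Every $\Fun(J,\bS)$ is again of this kind, with kernels and cokernels computed pointwise. We put $\Ar(\bS)=\Fun([1],\bS)$, $\Omega X=\Ker(0\to X)$ and $\Sigma X=\Cok(X\to0)$. Unlike \cite{N1}, we compose from right to left.

We call $\bS$ an \emph{$(N,1)$-category} $(1\leq N<\infty)$ if its mapping spaces are $(N-1)$-truncated. Then $\Omega^N=\Sigma^N=0$. A 2-category whose 2-cells are invertible is regarded as a $(2,1)$-category, and its kernels are then those of \cite[Definition 3.8]{N1}.
\end{notation}

\begin{definition}
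A \emph{null sequence} $E=(X\overset{f}{\to}Y\overset{g}{\to}W)$ is a functor $[1]^2\to\bS$ of the form
\[
\xymatrix@R=16pt{X\ar[r]^f\ar[d]&Y\ar[d]^g\\0\ar[r]&W.}
\]
Thus a null homotopy of $gf$ is part of the data. Null sequences form a full subcategory $\Null(\bS)$ of $\Fun([1]^2,\bS)$. We call $E$ a \emph{kernel sequence} if it is a pullback, a \emph{cokernel sequence} if it is a pushout, and an \emph{extension} if it is both. A morphism \emph{is a kernel} if it occurs as $f$ in a kernel sequence, and dually.

The universal properties give functors $\lambda,\rho:\Null(\bS)\to\Ar(\bS)$,
\[ \lambda E:X\to\Ker g,\qquad \rho E:\Cok f\to W. \]
\end{definition}

A null sequence can be composed with a morphism into $X$, or out of $W$. This composes $\lambda E$, respectively $\rho E$, with that morphism.

\begin{definition}
For $f:X\to Y$, put $\Img f=\Ker c(f)$, $\Coim f=\Cok k(f)$ and
\begin{align*}
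i(f)&=\lambda(X\to Y\to\Cok f):X\to\Img f,\\
j(f)&=\rho(\Ker f\to X\to Y):\Coim f\to Y.
\end{align*}
We call $f$ \emph{normal} if $i(f)$ is an equivalence, and \emph{conormal} if $j(f)$ is an equivalence. We call $f$ \emph{kernel-free} if $\Ker f=0$, and \emph{cokernel-free} if $\Cok f=0$.
\end{definition}

Kernel-free 1-cells are called fully 0-faithful in \cite{D}. In a relatively exact 2-category they are the fully faithful ones \cite[Corollary 3.25]{N1}.

\medskip
\paragraph{Properties of kernels}\quad\\

Each statement below has a dual, which we use under the same number.

\begin{lemma}\label{Paste}
Let $f:X\to Y$ and $g:Y\to W$ be any morphisms.

{\rm (1)} $\Ker(gf)\to\Ker g$ is the pullback of $f$ along $k(g)$. In particular, pullbacks along kernels exist.

{\rm (2)} Parallel sides of a pullback square have the same kernel. Hence $\Ker k(g)\simeq\Omega W$, and there is a kernel sequence $\Ker f\to\Ker(gf)\to\Ker g$.

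{\rm (3)} If $g$ is kernel-free, then $\Ker f\to\Ker(gf)$ is an equivalence.

{\rm (4)} The functors $\Omega$ and $\lambda$ preserve kernels.
\end{lemma}
\begin{proof}
Parts (1) and (2) are the pasting law for pullbacks, and (3) follows from (2). Part (4) holds because limits commute with limits.
\end{proof}

\section{Definition of a cohomological $\infty$-category}\label{Defs}

\paragraph{The axioms}\quad\\

\begin{definition}
We call $\bS$ \emph{cohomological} if it satisfies the following.

(C1) The pullback of a cokernel along a kernel is conormal. The pushout of a kernel along a cokernel is normal.

(C2) The pullback of a cokernel-free morphism along a kernel is cokernel-free. The pushout of a kernel-free morphism along a cokernel is kernel-free.
\end{definition}

The next two notions involve no pullbacks or pushouts.

\begin{definition}
We say that $\bS$ is \emph{of Puppe type} if it satisfies the following.

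(P1) Kernels are normal, and cokernels are conormal.

(P2) Normal morphisms are closed under composition, and so are conormal ones.

(P3) Kernel-free morphisms are normal, and cokernel-free ones are conormal.
\end{definition}

An identity is both a kernel and a cokernel, so (C1) implies (P1).

\begin{definition}\label{PuppeN}
A \emph{Puppe $(N,1)$-category} is an $(N,1)$-category $\bS$ in which every $f$ with $\Omega^{N-1}\Ker f=0$ is normal, and every $f$ with $\Sigma^{N-1}\Cok f=0$ is conormal.
\end{definition}

\begin{remark}\label{DimTwo}
For $N=1$ these are the Puppe-exact categories. For $N=2$, the space $\Map(Z,\Omega\Ker f)$ is the set of 2-cells $\alpha:0_{Z,X}\Rightarrow0_{Z,X}$ with $f\alpha=\id$. So $\Omega\Ker f=0$ says that $f$ is \emph{0-faithful} in the sense of \cite{D}. In a relatively exact 2-category, 0-faithful is the same as faithful \cite[Corollary 3.23]{N1}, and dually. Hence every relatively exact 2-category is a Puppe $(2,1)$-category. Definition \ref{PuppeN} keeps the zero object and the axioms (B1)--(B3) of \cite{N1}, in this pointed form. It discards the enrichment (A1), (A2) and the products and coproducts (A4).
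\end{remark}

\begin{proposition}\label{NtoP}
A Puppe $(N,1)$-category is of Puppe type.
\end{proposition}
\begin{proof}
For $g:Y\to W$ we have $\Omega^{N-1}\Ker k(g)\simeq\Omega^NW=0$. This gives (P1), and shows that $f$ is normal exactly when $\Omega^{N-1}\Ker f=0$. Applying $\Omega^{N-1}$ to the kernel sequence of Lemma \ref{Paste}(2) gives (P2). Condition (P3) is clear.
\end{proof}

The following is proved in section \ref{Fact}.

\begin{theorem}\label{PuppeThm}
If $\bS$ is of Puppe type, then it is cohomological.
\end{theorem}

We recall Dupont's notion from \cite[Definition 165]{D} and \cite[section 4]{N2}. A 1-cell $f$ is a \emph{0-monomorphism} if its kernel relative to $c(f)$, namely $\Ker i(f)$, is zero. An \emph{abelian $\mathrm{Gpd}$-category} is a $(2,1)$-category $\bS$ with finite products and coproducts, in which 0-monomorphisms are normal, 0-monomorphisms and kernel-free 1-cells are stable under pushout, and the duals hold.

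\begin{proposition}\label{Dupont}
An abelian $\mathrm{Gpd}$-category is cohomological.
\end{proposition}
\begin{proof}
By duality it suffices to see that each kernel $k=k(g)$ is a 0-monomorphism. Lemma \ref{Paste}(2) for $g=j(g)c(k)$ gives a kernel sequence $\Img k\overset{r}{\to}\Ker g\to\Ker j(g)$, and $r\,i(k)\simeq\id$. By the same lemma, $\Ker i(k)\simeq\Omega\Ker r\simeq\Omega^2\Ker j(g)=0$.
\end{proof}

\paragraph{Examples}\quad\\

\begin{example}\label{Hearts}
(1) A stable $\infty$-category $\mathbf{D}$ is of Puppe type. If it has a $t$-structure, then $\mathbf{D}_{[0,N-1]}$ is a Puppe $(N,1)$-category (compare \cite{S,M}). Indeed, $\Ker f=\tau_{\geq0}\mathrm{fib}f$ and $\Cok f=\tau_{\leq N-1}\mathrm{cofib}f$. Thus $\Omega^{N-1}\Ker f=\pi_N\mathrm{cofib}f$, and if this vanishes then the cofibre sequence of $f$ lies in $\mathbf{D}_{[0,N-1]}$. The other half is dual.

(2) Finitely generated free abelian groups form a cohomological category. Condition (C1) holds because the kernels and cokernels are the split monomorphisms and split epimorphisms, and (C2) is checked after tensoring with $\mathbb{Q}$. It is not of Puppe type, since $2:\mathbb{Z}\to\mathbb{Z}$ is not normal.
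\end{example}

\begin{example}[no products, no addition]\label{NoProd}
Let $N\geq2$, and let $R=\F[\theta]/(\theta^2)$ be the dg algebra with zero differential and $\theta$ in homological degree $N-1$. Let $\bM$ be the $\infty$-category of $R$-modules whose homotopy groups are finite and lie in degrees $[0,N-1]$. It is a Puppe $(N,1)$-category by Example \ref{Hearts}. Consider the functor to vector spaces
\[ I(X)=\theta\cdot\pi_0X\subseteq\pi_{N-1}X. \]
Kernels in $\bM$ are injective on $\pi_{N-1}$, and cokernels are surjective on $\pi_0$. So $I$ sends kernels to injections and cokernels to surjections.

Therefore the full subcategory $\bM_1$ of objects with $\dim I(X)\leq1$ is closed under kernels and cokernels, and is a Puppe $(N,1)$-category. It contains $R$, but has no product of $R$ with itself. For, mapping $R$ into such a product shows that it would be $R\oplus R$, and $\dim I(R\oplus R)=2$.

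Now fix a group $G$. Let $\mathbf{V}_G$ be the category with a zero object and one other object, whose endomorphism monoid is $G\sqcup\{0\}$. View $I$ as a functor $\bM_1\to\mathbf{V}_{\{1\}}$, and let $\bM_G$ be the pullback of $\bM_1$ along $\mathbf{V}_G\to\mathbf{V}_{\{1\}}$. Thus a morphism of $\bM_G$ is a morphism $f$ of $\bM_1$, together with a label in $G$ if $I(f)\neq0$. If $k$ is a kernel in $\bM_1$, then $I(kh)=0$ exactly when $I(h)=0$. So composition with any lift of $k$ is a bijection from the labels of $h$ to those of $kh$, and this lift is a kernel in $\bM_G$. The same holds for cokernels. The functor $\bM_G\to\bM_1$ thus preserves kernels and cokernels, and it reflects equivalences. Hence $\bM_G$ is a Puppe $(N,1)$-category.

The monoid $\pi_0\Map(R,R)$ in $\bM_G$ is $G\sqcup\{0\}$. For $G=\mathbb{Z}/5$ this is not the multiplicative monoid of a ring, as no field has six elements. So even the homotopy category of $\bM_{\mathbb{Z}/5}$ admits no addition.
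\end{example}

\section{Existence of factorizations, and self-duality}\label{Fact}

\paragraph{The two factorizations}\quad\\

Consider the following condition, which holds in relatively exact 2-categories by \cite[Propositions 4.3 and 4.4]{N1}.

\smallskip
(F) For every $f$, the morphism $j(f)$ is kernel-free and $i(f)$ is cokernel-free.

\begin{proposition}\label{Factor}
If $\bS$ satisfies {\rm (C1)}, or satisfies {\rm (P1)} and {\rm (P2)}, then it satisfies {\rm (F)}.
\end{proposition}
\begin{proof}
In both cases (P1) holds, and by duality we need only treat $j=j(f)$. Write $f=je$ with $e:X\to\Coim f$. The composite $\Ker f\to\Ker e\to\Ker(je)=\Ker f$ is the identity, and its first factor $i(k(f))$ is an equivalence by (P1). Hence
\begin{equation}\label{SameKer}
\Ker e\to\Ker f\ \text{is an equivalence.}
\end{equation}

Assume (C1). The morphism $\Ker f\to\Ker j$ is the pullback of $e$ along $k(j)$, so it is the cokernel of its kernel. That kernel is the equivalence \eqref{SameKer}. Thus $\Ker j=0$.

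Assume (P2). Factor $j$ in turn through $e':\Coim f\to\Coim j$. By \eqref{SameKer} applied to $j$, the morphism $\Ker e'\to\Ker j$ is an equivalence over $\Coim f$. Pulling it back along $e$, we find that $\Ker(e'e)\to\Ker f$ is an equivalence. By \eqref{SameKer}, so is the left vertical arrow in the morphism of kernel sequences
\[
\xymatrix@R=16pt{\Ker e\ar[r]\ar[d]&X\ar[r]^-e\ar@{=}[d]&\Coim f\ar[d]^{e'}\\
\Ker(e'e)\ar[r]&X\ar[r]^-{e'e}&\Coim j.}
\]
By (P1) and (P2), both rows are cokernel sequences. So $e'$ is an equivalence, and $\Ker j\simeq\Ker e'=0$.
\end{proof}

\paragraph{Cohomology of a null sequence}\quad\\

For $E=(X\overset{f}{\to}Y\overset{g}{\to}W)$, put
\[ H_1E=\Cok(\lambda E),\qquad H_2E=\Ker(\rho E). \]
The sequence $E^+=(0\to\Cok f\to W)$ is the reflection of $E$ into null sequences with first term zero. Dually, $E^-=(X\to\Ker g\to0)$ is the coreflection into those with last term zero. The only nonzero terms of $(E^-)^+$ and $(E^+)^-$ are $H_1E$ and $H_2E$. Under $\Map((E^-)^+,(E^+)^-)\simeq\Map(E^-,E^+)$, the composite $E^-\to E\to E^+$ therefore corresponds to a morphism
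\[ w_E:H_1E\to H_2E. \]
It is natural in $E$, and its definition is self-dual.

We need a second description. The morphism $E^-\to(E^+)^-$ is the same thing as a null sequence $E'$, namely the top row below, and $w_E=\rho E'$. Naturality of the counit $(-)^-\to\id$ at $E\to E^+$ gives a morphism of null sequences
\begin{equation}\label{Eprime}
\vcenter{\xymatrix@R=16pt{X\ar[r]^-{\lambda E}\ar@{=}[d]&\Ker g\ar[r]^{p_E}\ar[d]&H_2E\ar[d]^{k(\rho E)}\\
X\ar[r]^f&Y\ar[r]^-{c(f)}&\Cok f.}}
\end{equation}
Its right square is a pullback, by Lemma \ref{Paste}(1) for $g=\rho E\circ c(f)$.

\begin{lemma}\label{Key}
Assume {\rm (F)}. Then $w_E\simeq j(p_E)$ in $\Ar(\bS)$, and $w_E$ is both kernel-free and cokernel-free.
\end{lemma}
\begin{proof}
Apply $\lambda$ to \eqref{Eprime}. By Lemma \ref{Paste}(2) we get $\lambda E'\simeq i(f)$, which is cokernel-free. The canonical morphism from $E'$ to $(\Ker p_E\to\Ker g\to H_2E)$ has components $(\lambda E',\id,\id)$. By the dual of Lemma \ref{Paste}(3), $\rho$ sends it to an equivalence $w_E\simeq j(p_E)$. So $w_E$ is kernel-free by (F). Since (F) and $w$ are self-dual, it is also cokernel-free.
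\end{proof}

\begin{proposition}\label{SelfDual}
Condition {\rm (C1)} holds if and only if $w_E$ is an equivalence for every null sequence $E$.
\end{proposition}
\begin{proof}
If (C1) holds, then so does (F), and $p_E$ is conormal by \eqref{Eprime}. So $w_E$ is an equivalence by Lemma \ref{Key}.

Conversely, let every $w_E$ be an equivalence. For $E=(\Ker g\to Y\to W)$ we have $H_1E=0$ and $H_2E=\Ker j(g)$. This and its dual give (F). Now take a cokernel sequence $X\to Y\overset{c}{\to}Q$ and any $h:Q\to W$. Composing them gives a null sequence $E$ with $\rho E\simeq h$. The pullback of $c$ along $k(h)$ is $p_E$, which is conormal by Lemma \ref{Key}. The other half of (C1) is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PuppeThm}]
By Proposition \ref{Factor} and Lemma \ref{Key}, each $w_E$ is kernel-free and cokernel-free. By (P3) it is then a kernel of $H_2E\to0$, hence an equivalence. So (C1) holds.

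For (C2), let $u:K\to B$ be kernel-free and let $v:X\to K$ be arbitrary. The pushout of $u$ along $c(v)$ is the induced morphism $\bar u:\Cok v\to\Cok(uv)$. Put $Q=\Cok u$. By (P3), $K\to B\to Q$ is a kernel sequence, so $\Omega Q\simeq\Ker u=0$. Composing this sequence with $v$ gives $E=(X\to B\to Q)$ with $\lambda E\simeq v$. Applying $\rho$ to \eqref{Eprime} factors $\bar u$ as
\[ \Cok v\simeq H_1E\xrightarrow{w_E}H_2E\xrightarrow{k(\rho E)}\Cok(uv). \]
Since $w_E$ is an equivalence and $\rho E$ has target $Q$, we get $\Ker\bar u\simeq\Ker k(\rho E)\simeq\Omega Q=0$. The other half of (C2) is dual.
\end{proof}

\section{Definition of cohomology and exactness}\label{Cohom}

\paragraph{Complexes}\quad\\

We use the standard description of coherent complexes as cubes; see \cite{W}, \cite[Appendix B]{CC}. Let $P$ be the poset of subsets of $\mathbb{Z}$ which contain all sufficiently small integers and no sufficiently large ones. Put $v_n=\{m\mid m<n\}$. Each interval $[v_m,v_n]$ is a cube of dimension $n-m$, and $P$ is their union. There is an isomorphism $P^{\mathrm{op}}\cong P$ with $v_n\mapsto v_{-n}$, so what follows is self-dual.

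\begin{definition}
A \emph{complex} is a functor $A:P\to\bS$ which vanishes outside $\{v_n\mid n\in\mathbb{Z}\}$. We write $A_n=A(v_n)$ and $d_n:A_n\to A_{n+1}$. Complexes form a full subcategory $\Ch(\bS)$ of $\Fun(P,\bS)$. An \emph{extension of complexes} is a null sequence in $\Ch(\bS)$ which is an extension in each degree.
\end{definition}

A complex concentrated in degrees $[m,n]$ is recovered from its restriction to $[v_m,v_n]$ by a left and a right Kan extension. So complexes with one, two and three terms are just objects, morphisms and null sequences.

\begin{remark}\label{SameComplex}
In a $(2,1)$-category these are the notions of \cite{N1}. Consider the 2-category generated by the edges of $P$ and an invertible 2-cell for each square face, with one relation for each 3-dimensional face. Its 1-cells from $S$ to $T\supseteq S$ are the orderings of $T\setminus S$. They form a contractible groupoid, by the Coxeter presentation of the symmetric group. So this 2-category is equivalent to $P$. In a complex, a face whose first or last vertex is zero carries no data and no condition. What remains are the $d_n$, the 2-cells $d_nd_{n-1}\Rightarrow0$, and the equation of \cite[Definition 5.1]{N1}. The same argument for $P\times[1]$ and $P\times[1]^2$ gives the morphisms and extensions of \cite[Definitions 5.3, 6.12 and Remark 6.11]{N1}.
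\end{remark}

The \emph{total cokernel} of a finite cube is obtained by taking cokernels in each direction in turn. It is left adjoint to the functor which places an object at the last vertex and zeros elsewhere, so the order is immaterial. Let $Q^n_r(A)$ be the total cokernel of $A$ on $[v_{n-r},v_n]$. Dually, let $Z^n_r(A)$ be the total kernel on $[v_n,v_{n+r}]$. The face of $[v_{n-r-1},v_n]$ opposite to $[v_{n-r},v_n]$ carries only the object $A_{n-r-1}$, at its first vertex. So there is a cokernel sequence
\begin{equation}\label{Tower}
\Sigma^rA_{n-r-1}\to Q^n_r(A)\to Q^n_{r+1}(A).
\end{equation}

\begin{definition}
A complex $A$ is \emph{convergent} if $Q^n(A)=\operatorname{colim}_rQ^n_r(A)$ and $Z^n(A)=\lim_rZ^n_r(A)$ exist for all $n$.
\end{definition}

By \eqref{Tower}, bounded complexes are convergent, and \emph{in an $(N,1)$-category every complex is convergent}, with $Q^n=Q^n_N$ and $Z^n=Z^n_N$. For $N=2$ these are the relative cokernel and kernel of \cite[Definition 5.17]{N1}. Since colimits commute with colimits, $Q^n$ preserves cokernel sequences of convergent complexes. Dually, $Z^n$ preserves kernel sequences.

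\begin{lemma}\label{Trunc}
{\rm (1)} If $Q^n(A)$ exists, then $A$ has a reflection $A\to\tau^{\geq n}A$ into the complexes vanishing in degrees $<n$. It is $A_n\to Q^n(A)$ in degree $n$, and an equivalence in degrees $>n$. Dually, $Z^n(A)$ gives a coreflection $\tau^{\leq n}A\to A$.

{\rm (2)} If $A$ is convergent and $m<n$, then both sides of the canonical morphism $\tau^{\geq m}\tau^{\leq n}A\to\tau^{\leq n}\tau^{\geq m}A$ exist, and it is an equivalence.
\end{lemma}
\begin{proof}
(1) Write $P=P_{<n}\times P_{\geq n}$ by cutting subsets at $n$, and view $A$ as a functor $P_{<n}\to\Fun(P_{\geq n},\bS)$. A complex vanishes in degrees $<n$ exactly when it vanishes off the top element $v_n$ of $P_{<n}$. As $P_{<n}$ is the increasing union of the cubes $[v_{n-r},v_n]$, the reflection into functors with this property is the colimit of the total cokernels over these cubes, if that colimit exists pointwise. At $\emptyset\in P_{\geq n}$ it is $Q^n(A)$. At $T\neq\emptyset$ the cubes vanish off their last vertex, and it is $A(v_n\cup T)$. So the reflection exists and is a complex of the stated form.

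(2) The object $Q^m$ depends only on the degrees $\leq m$, where $\tau^{\leq n}A\to A$ is an equivalence. So $\tau^{\geq m}\tau^{\leq n}A$ exists, and dually so does $\tau^{\leq n}\tau^{\geq m}A$. By (1), both map to $\tau^{\geq m}A$ by equivalences in degrees $<n$. Hence the canonical morphism is an equivalence in degrees $<n$. Dually it is one in degrees $>m$.
\end{proof}

\paragraph{Cohomology and exactness}\quad\\

Write $A^{[m,n]}$ for the complex in Lemma \ref{Trunc}(2). It is functorial in $A$. We obtain a morphism and a null sequence
\begin{align*}
x_n=A^{[n,n+1]}&:\ Q^n(A)\to Z^{n+1}(A),\\
E^n=A^{[n-1,n+1]}&=(Q^{n-1}(A)\to A_n\to Z^{n+1}(A)).
\end{align*}
Reflections compose, and so do coreflections. Hence $\rho E^n\simeq x_n$ and $\lambda E^n\simeq x_{n-1}$, naturally in $A$.

\begin{definition}
For a convergent complex $A$, put
\[ H^n_1(A)=H_1E^n=\Cok x_{n-1},\qquad H^n_2(A)=H_2E^n=\Ker x_n. \]
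If the natural morphism $w=w_{E^n}$ between them is an equivalence, we write $H^n(A)$ for both.
\end{definition}

In a relatively exact 2-category this is Nakaoka's cohomology, by \cite[Lemma 6.15]{N1}. The following extends his 2-exactness \cite[Definition 5.15]{N1}.

\begin{definition}
A null sequence $E$ is \emph{exact} if $H_1E=0$ and $H_2E=0$. A \emph{long exact sequence} consists of morphisms $L_m\to L_{m+1}$ $(m\in\mathbb{Z})$ together with null homotopies which make each $L_{m-1}\to L_m\to L_{m+1}$ an exact null sequence. It \emph{is a complex} if these morphisms and null sequences are obtained by restricting a complex to the intervals $[v_{m-1},v_{m+1}]$.
\end{definition}

Under (C1), either of $H_1E=0$ and $H_2E=0$ implies the other. In particular, kernel sequences and cokernel sequences are then exact.

\section{Long cohomology sequence in a cohomological $\infty$-category}\label{Long}

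\paragraph{A diagram lemma}\quad\\

The next lemma generalizes \cite[Lemma 6.6]{N1}, with the same idea of proof.

\begin{lemma}\label{KerExact}
Let $\bS$ be cohomological, and let $f$ be a morphism of null sequences from $A=(A_1\to A_2\to A_3)$ to $B=(B_1\to B_2\to B_3)$.

{\rm (1)} If $A$ is exact and $B$ is a kernel sequence, then the null sequence $\Ker f$ is exact.

{\rm (2)} If $A$ is a cokernel sequence and $B$ is exact, then $\Cok f$ is exact.
\end{lemma}
\begin{proof}
We prove (1). Let $z:\Ker(A_2\to A_3)\to\Ker(B_2\to B_3)$ be induced by $f$. By Lemma \ref{Paste}(4), $\lambda(\Ker f)$ is the morphism $\Ker f_1\to\Ker z$ induced by $(\lambda A,\lambda B):f_1\to z$. Since $\lambda B$ is an equivalence, this is the pullback of $\lambda A$ along $k(z)$, by Lemma \ref{Paste}(1). It is cokernel-free by (C2).
\end{proof}

\paragraph{Construction of the long cohomology sequence}\quad\\

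\begin{theorem}\label{Main}
Let $\bS$ be a pointed $\infty$-category with kernels and cokernels. The following are equivalent.

{\rm (i)} $\bS$ is cohomological.

{\rm (ii)} The morphisms $w:H^n_1(A)\to H^n_2(A)$ are equivalences for all convergent complexes, and each extension $A\to B\to C$ of convergent complexes has a long exact sequence
\begin{equation}\label{LES}
\cdots\to H^n(A)\to H^n(B)\to H^n(C)\overset{\delta}{\to}H^{n+1}(A)\to H^{n+1}(B)\to\cdots.
\end{equation}
It is functorial in the extension, and its null sequence at $H^n(B)$ is the image of the extension under $H^n$.

{\rm (iii)} The morphisms $w$ are equivalences for all three-term complexes, and for each extension of two-term complexes there is some long exact sequence whose objects are those of \eqref{LES}.
\end{theorem}

Together with section \ref{Defs} and Remark \ref{SameComplex}, this gives the following.

\begin{corollary}\label{MainCor}
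In a Puppe $(N,1)$-category, every extension of complexes, bounded or not, has a functorial long exact sequence \eqref{LES}. In particular, \cite[Theorem 6.13]{N1} holds in any 2-category with invertible 2-cells, a zero object, kernels and cokernels, in which each 0-faithful 1-cell is the kernel of its cokernel, and dually.
\end{corollary}

Dupont's sequence is also a special case, by Proposition \ref{Dupont}. We now prove Theorem \ref{Main}. The implication (i)$\Rightarrow$(ii) rests on a snake lemma.

\begin{proposition}\label{Snake}
Let $\bS$ be cohomological, and let
\[
\xymatrix@R=18pt{A_1\ar[r]^a\ar[d]_{f_1}&A_2\ar[r]^{a'}\ar[d]_{f_2}&A_3\ar[d]^{f_3}\\
B_1\ar[r]&B_2\ar[r]^b&B_3}
\]
be a morphism $f:A\to B$ in $\Null(\bS)$ from a cokernel sequence to a kernel sequence. Then the null sequences $\Ker f$ and $\Cok f$ extend, functorially in $f$, to a sequence
\[ \Ker f_1\to\Ker f_2\to\Ker f_3\overset{\delta}{\to}\Cok f_1\to\Cok f_2\to\Cok f_3 \]
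with null homotopies which make it exact at the four inner objects.
\end{proposition}
\begin{proof}
Exactness at $\Ker f_2$ and $\Cok f_2$ is Lemma \ref{KerExact}.

The morphism $f$ is a 3-dimensional cube in $\bS$. It restricts to null sequences
\[ M=(A_1\to A_2\to B_3),\qquad M'=(A_1\to B_2\to B_3), \]
which pass through the zero vertex of $A$ and of $B$ respectively, and to morphisms $A\to M\to M'\to B$. Apply $\rho$ to $A\to M$. Since $\rho A$ is an equivalence, we obtain $\rho M\simeq f_3$, and so $H_2M\simeq\Ker f_3$. Dually, $H_1M'\simeq\Cok f_1$. Naturality of $w$ gives a commutative square
\[
\xymatrix@R=18pt{H_1M\ar[r]\ar[d]_{w_M}^{\simeq}&H_1M'\ar[d]^{w_{M'}}_{\simeq}\\H_2M\ar[r]&H_2M'.}
\]
Let $\delta:H_2M\to H_1M'$ be the resulting diagonal. This definition is self-dual, so it is enough to construct the exact null sequence at $\Ker f_3$.

Put $K=\Ker(bf_2)$ and $K'=\Ker b$. Applying $\lambda$ to $M\to M'$ gives the right square of
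\[
\xymatrix@R=18pt{0\ar[r]\ar[d]&A_1\ar@{=}[r]\ar[d]_{\lambda M}&A_1\ar[d]^{\lambda M'}\\
\Ker f_2\ar[r]&K\ar[r]&K'.}
\]
Taking kernels of its horizontal arrows, with Lemma \ref{Paste}(2), extends it to the displayed morphism of kernel sequences. The top row is also a cokernel sequence. By Lemma \ref{KerExact}(2), the cokernel of this morphism is an exact null sequence
\begin{equation}\label{Middle}
\Ker f_2\to H_1M\to H_1M'.
\end{equation}

Transport \eqref{Middle} along $w_M$. Its second morphism becomes $\delta$. Its first becomes $\Ker f_2\to K\xrightarrow{p_M}H_2M$, because $w_M$ is induced by $p_M$. Now $p_M$ is induced on kernels by $(c(a),\id):bf_2\to\rho M$, which becomes $(a',\id)$ under $\rho M\simeq f_3$. So the first morphism is induced on kernels by the composite
\[ f_2\xrightarrow{(\id,b)}bf_2\xrightarrow{(a',\id)}f_3 \]
in $\Ar(\bS)$. This composite is the right square of $f$. Hence the first morphism is the morphism $\Ker f_2\to\Ker f_3$ of $\Ker f$, as required.

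For functoriality, note that $\Fun(J,\bS)$ is cohomological, since the conclusions of (C1) and (C2) can be checked pointwise. Take for $J$ the $\infty$-category of all such $f$, and apply the above to the tautological diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(i)$\Rightarrow$(ii). The morphisms $w$ are equivalences by Proposition \ref{SelfDual}. Applying the functor $x_n$ to the extension gives a morphism of null sequences
\[
\xymatrix@R=16pt{Q^n(A)\ar[r]\ar[d]&Q^n(B)\ar[r]\ar[d]&Q^n(C)\ar[d]\\
Z^{n+1}(A)\ar[r]&Z^{n+1}(B)\ar[r]&Z^{n+1}(C)}
\]
from a cokernel sequence to a kernel sequence. Its kernel and cokernel are the images of the extension under $H^n_2$ and $H^{n+1}_1$. Apply Proposition \ref{Snake} for each $n$, and splice the results along the natural equivalences $w:H^n_1\to H^n_2$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Three-term complexes are null sequences, so (C1) holds by Proposition \ref{SelfDual}. Hence (P1) and (F) hold. Let $u:K\to Y$ be kernel-free, let $v:X\to K$ be arbitrary, and let $\bar u$ be the pushout of $u$ along $c(v)$. Taking the image and cokernel of $(v,uv):\id_X\to u$ in $\Ar(\bS)$, we get a null sequence $u'\to u\to\bar u$:
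\[
\xymatrix@R=18pt{\Img v\ar[r]\ar[d]_{u'}&K\ar[r]\ar[d]_u&\Cok v\ar[d]^{\bar u}\\
\Img(uv)\ar[r]&Y\ar[r]&\Cok(uv).}
\]
Its rows are extensions by (P1). We have $u'i(v)\simeq i(uv)$, where $i(v)$ and $i(uv)$ are cokernel-free. So $\Cok u'=0$ by the dual of Lemma \ref{Paste}(3).

Regard the columns as complexes in degrees $0$ and $1$, so that $H^0$ is the kernel and $H^1$ the cokernel. By (iii) there is an exact null sequence
\[ 0=H^0(u)\to H^0(\bar u)\to H^1(u')=0. \]
Its $H_1$ is its middle term. Thus $\Ker\bar u=0$. Since (iii) is self-dual, the other half of (C2) follows too.
\end{proof}

\paragraph{When the long sequence is a complex}\quad\\

Let $E=(X\overset{f}{\to}Y\overset{g}{\to}W)$ and $F=(Y\overset{g}{\to}W\overset{h}{\to}V)$ be null sequences. Since $g=k(h)\circ\lambda F$, Lemma \ref{Paste} gives a morphism
\[ \mu:\Ker g\to\Ker k(h)\simeq\Omega V, \]
which is the pullback of $\lambda F$ along a kernel. We call $\mu\circ\lambda E:X\to\Omega V$ the \emph{defect}. It compares the two null homotopies of $hgf$. Dupont already observed, in dimension 2, that exact sequences and relatively exact complexes are almost disjoint notions \cite[Introduction]{D}. The general statement is as follows.

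\begin{proposition}\label{Defect}
Let $L$ be a long exact sequence in a cohomological $\bS$. Then each defect $L_m\to\Omega L_{m+3}$ is cokernel-free. Moreover the following are equivalent.

{\rm (a)} $L$ is a complex.\quad {\rm (b)} $\Omega L_m=0$ for all $m$.\quad {\rm (c)} $\Sigma L_m=0$ for all $m$.
\end{proposition}
\begin{proof}
Let $E,F$ be consecutive null sequences of $L$. Then $\lambda E$ and $\lambda F$ are cokernel-free. So is $\mu$, by (C2), and hence so is the defect. By duality it remains to show (a)$\Leftrightarrow$(b).

Assume (a). Then $E$ and $F$ are faces of a four-term complex. Truncating it at $Y$ gives a morphism of null sequences $F\to(\Cok f\xrightarrow{\rho E}W\to V)$ which is the identity on $W$ and $V$. So $\lambda F$ factors through $\Cok f$ over $W$, and $\mu$ factors through $\Ker(\rho E)=0$. As $\mu$ is null, the identity of $\Omega V$ factors through $\Cok\mu=0$. Thus $\Omega V=0$.

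Assume (b). Then the component of $0$ in any $\Map(X,L_m)$ is contractible. Put $L(v_m)=L_m$, and $L(S)=0$ for the other $S\in P$. Model $\bS$ by a category enriched in Kan complexes. For $S\subseteq T$, choose in $\Map(L(S),L(T))$ the identity if $S=T$, the given morphism if $(S,T)=(v_m,v_{m+1})$, and the whole component of $0$ otherwise. These subspaces are contractible and closed under composition. So they form a simplicial category equivalent to $P$, and its functor to $\bS$ is a complex. This complex has the given null homotopies, since they are unique.
\end{proof}

\begin{corollary}\label{ComplexCor}
Let $A\to B\to C$ be an extension of convergent complexes in a cohomological $\bS$.

{\rm (1)} The defects of \eqref{LES} are cokernel-free morphisms $H^n(X)\to\Omega H^{n+1}(X)$, for $X=A,B,C$. Each of them depends only on the complex $X$ and its position.

{\rm (2)} The sequence \eqref{LES} is a complex if and only if $\Omega H^n(X)=0$ for all $n$ and $X=A,B,C$.

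{\rm (3)} If $\bS$ is a Puppe $(N,1)$-category with $N\geq2$, for instance a relatively exact 2-category, then \eqref{LES} is a complex if and only if all its terms are zero.
\end{corollary}
\begin{proof}
There is a morphism of extensions from $(A=A\to0)$ to the given one which is the identity on $A$. Similarly there are morphisms from the given one to $(B=B\to0)$ and to $(0\to C=C)$. So (1) and (2) follow from functoriality and Proposition \ref{Defect}. For (3), suppose $\Omega Y=\Sigma Y=0$. As $N\geq2$, the morphism $Y\to0$ is normal, so $Y\simeq\Omega\Sigma Y=0$.
\end{proof}

Taking $(Y=Y\to0)$ in a single degree, we see that the sufficient condition proposed in \cite[Remark 6.19]{N1}, which is noted there to fail in $\SCG$, fails in every nonzero relatively exact 2-category.

\medskip
\paragraph{Sharpness of the axioms}\quad\\

\begin{example}[(C1) does not imply (C2)]
Among pointed sets, the kernels are the injections and the cokernels are the collapses $Y\to Y/X$, and (C1) is immediate. The map $\{*,a,b\}\to\{*,c\}$ with $a,b\mapsto c$ is kernel-free. Its pushout along the collapse of $a$ is $\{*,b\}\to\{*\}$, which is not.
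\end{example}

\begin{example}[(C2) does not imply (C1)]\label{Filtered}
Take $\bM$, $R$ and $I$ from Example \ref{NoProd}, with $N=2$. Let $\bT$ be the 2-category of pairs $(X,U)$, where $X\in\bM$ and $U\subseteq I(X)$ is a subspace. Its 1-cells $(X,U)\to(Y,U')$ are the $f$ with $I(f)U\subseteq U'$, and its 2-cells are those of $\bM$. The kernel and cokernel of $f$ are
\[ (\Ker f,\ I(k(f))^{-1}U),\qquad(\Cok f,\ I(c(f))U'). \]
The functor $\bT\to\bM$ preserves these and detects zero objects, so $\bT$ satisfies (C2).

Consider the null sequence
\[ E=\bigl((\F[1],0)\overset{f}{\to}(R\oplus R,\ 0\oplus\F)\overset{g}{\to}(\F,0)\bigr). \]
Here both components of $f$ are $\F[1]=\tau_{\geq1}R\to R$, and $g$ is the second projection followed by $R\to\pi_0R$. We have $\Ker g=(R\oplus\F[1],0)$, and so $H_1E=(R,0)$. On the other hand, $I(\Cok f)$ is the quotient of $\F\oplus\F$ by the diagonal, and $0\oplus\F$ maps onto it. The underlying module of $H_2E$ is again $R$, since $\bM$ is cohomological. Thus $H_2E=(R,I(R))$, which is not equivalent to $H_1E$.
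\end{example}

\begin{caution}
In Corollary \ref{MainCor}, `0-faithful' cannot be replaced by `faithful'. The next proposition shows that, once the enrichment is dropped, even the two definitions of cohomology may then disagree.
\end{caution}

\begin{proposition}
There is a 2-category with invertible 2-cells, a zero object, kernels and cokernels, in which the faithful 1-cells are exactly the normal ones and the cofaithful 1-cells are exactly the conormal ones, but in which $H_1E\not\simeq H_2E$ for some $E$.
\end{proposition}
\begin{proof}
We add 2-cells to $\bT$. For a linear map of pairs $\varphi:(V,U)\to(V',U')$, put
\[ s(\varphi)=\dim(\varphi V\cap U')-\dim\varphi U\geq0. \]
Let $D(\varphi)=\mathbb{Z}/2$ if $\varphi\neq0$ and $s(\varphi)=0$, and let $D(\varphi)=0$ otherwise. Define $D(\varphi)\to D(\psi\varphi\chi)$ to be the identity if both groups are nonzero and the two maps have equal rank, and to be zero otherwise. If the ranks are equal, then $\varphi\chi$ has image $\varphi V$ and $\psi$ is injective on it, so $s(\psi\varphi\chi)\geq s(\varphi)$. It follows that these homomorphisms are compatible with composition.

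Let $\widetilde{\bT}$ have the objects and 1-cells of $\bT$. A 2-cell $f\Rightarrow f'$ is a pair $(\gamma,\alpha)$, with $\gamma:f\Rightarrow f'$ in $\bT$ and $\alpha\in D(I(f))$. Both compositions add the second components, the horizontal one after applying the above homomorphisms.

Since $D(0)=0$, the zero object and the null homotopies are unchanged. If $k$ is a kernel in $\bT$, then $I(kh)$ and $I(h)$ have the same rank and the same $s$, so $D(I(h))\to D(I(kh))$ is bijective for every $h$. Hence $k$ is still a kernel in $\widetilde{\bT}$. The same holds for cokernels. So the sequence $E$ of Example \ref{Filtered} still has $H_1E\not\simeq H_2E$.

Kernels are always faithful. Conversely, let $f:(X,U)\to(Y,U')$ be faithful in $\widetilde{\bT}$. Testing on objects $(Z,0)$ shows that $f$ is faithful, hence normal, in $\bM$. Testing on the identity of $(X,U)$ shows that $D(\id)\to D(I(f))$ is injective. So either $I(X)=0$, or $I(f)$ is injective with $s(I(f))=0$. In both cases $U=I(f)^{-1}U'$, and $f$ is normal in $\widetilde{\bT}$. Similarly, if $f$ is cofaithful, testing on objects $(Z,I(Z))$ and on the identity of $(Y,U')$ shows that $f$ is conormal in $\bM$ and that $U'=I(f)U$. So $f$ is conormal in $\widetilde{\bT}$.
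\end{proof}

\end{document}
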